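\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainA}{Main result A}
\newtheorem*{mainB}{Main result B}
\newtheorem*{mainC}{Main result C}
\newtheorem*{mainD}{Main result D}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bP}{\mathbf P}
\newcommand{\kk}{\Bbbk}
\newcommand{\sC}{\mathsf C}
\newcommand{\one}{\mathbf 1}
\newcommand{\tp}[1]{{}^t\!#1}
\newcommand{\bmat}[1]{\begin{bmatrix}#1\end{bmatrix}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
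\DeclareMathOperator{\Cok}{Coker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Optimal rank formulas for interval multiplicities]{Optimal rank formulas for interval multiplicities\\ of persistence modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Asashiba and Liu expressed the multiplicity $d_M(V_I)$ of an interval module $V_I$ in a persistence module $M$ over a finite poset through the ranks of three matrices of structure maps of $M$. For every finite poset and every interval, we find the optimal formula of this kind. Its matrices are explicit and indecomposable, and its positive terms are indexed by the connected components of a graph attached to $I$. Any family of matrices whose ranks determine $d_M(V_I)$ must contain each nonempty matrix of our formula as a direct summand of a member, and every linear rank formula turns into ours after splitting and cancelling.

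As applications, we decompose the middle term of the almost split sequence starting at any non-injective interval module, and we list the intervals whose multiplicity is determined by the rank invariant.

Finally, over an arbitrary poset, a finite rank formula exists exactly when $V_I$ and its dual are finitely presented, and our formula is then again the optimal one.
\end{abstract}

\maketitle

\section{Introduction}

Persistent homology turns a family of spaces indexed by a poset $\bP$ into a functor from $\bP$ to vector spaces, called a persistence module. If $\bP$ is a finite chain or a zigzag, such a module is a direct sum of interval modules, and the multiplicities of these summands form the barcode used in topological data analysis \cite{EH}.

With several parameters there is no comparable classification \cite{CZ}. Interval summands still make sense, and they represent features with a well-defined region of life. One would therefore like to count them without decomposing the module, using as little linear algebra as possible. This paper determines exactly which matrix ranks such a count requires.

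\subsection{Notation conventions}

We fix a field $\kk$ and a poset $\bP$, which is finite except in Lemma~\ref{lem:pairing} and Section~\ref{sec:infinite}. A \emph{module} is a functor $M$ from $\bP$ to finite-dimensional $\kk$-vector spaces, with structure maps $M_{y,x}\colon M(x)\to M(y)$ for $x\le y$. We write $D$ for the $\kk$-duality. An \emph{interval} is a nonempty, connected and convex subset $I\subseteq\bP$. The module $V_I$ is $\kk$ on $I$ and zero elsewhere, with identity maps inside $I$. Its multiplicity as a direct summand of $M$ is $d_M(V_I)$.

A \emph{$\bP$-matrix} is a finite matrix $\alpha$ over $\kk$ in which each row $j$ and each column $i$ has a \emph{grade} $|j|,|i|\in\bP$, and $\alpha_{ji}=0$ unless $|i|\le|j|$. It is \emph{empty} if it has no rows or no columns. Inserting the structure maps of $M$ gives a linear map
\[
M(\alpha):=\bigl[\alpha_{ji}M_{|j|,|i|}\bigr]\colon\ \bigoplus_i M(|i|)\longrightarrow\bigoplus_j M(|j|).
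\]

Our results are stated in terms of the following data.

\begin{ntn}\label{ntn:main}
Let $I$ be an interval, $A$ its set of \emph{sources} (minimal elements), and $B$ its set of \emph{sinks} (maximal elements). Each source or sink is its own grade. Write $e_a\in\kk^A$ for the unit rows and $f_b\in\kk^B$ for the unit columns. For $x\in\bP$ put $I_{<x}:=\{y\in I\mid y<x\}$, and define $I_{>x}$ likewise.

(1) For each $x\in I\setminus A$, choose one source in each connected component of $I_{<x}$, and list them as $a_0,\dots,a_l$. Introduce $l$ \emph{inner relations} of grade $x$. The $i$-th has \emph{ends} $a_{i-1},a_i$ and row $e_{a_{i-1}}-e_{a_i}$.

For $x\notin I$, call a component $U$ of $I_{<x}$ \emph{closed} if there are no $u\in U$ and $z\notin I$ with $u<z<x$. For each closed component $U$, introduce one \emph{outer relation} $r$ of grade $x$, with a chosen \emph{end} $a_r\in A\cap U$ and row $e_{a_r}$.

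Let $R$ be the set of all relations, and $g_1$ the $R\times A$ matrix with these rows.

(2) The same construction in $\bP^{\mathrm{op}}$ gives \emph{inner corelations}, with columns $f_{b_i}-f_{b_{i-1}}$, and \emph{outer corelations} $s$, with an end $b_s\in B$ and column $f_{b_s}$. Let $S$ be the set of all corelations, and $g_2$ the $B\times S$ matrix with these columns.

(3) Let $\sim$ be the equivalence relation on $A\times B$ generated by
\begin{align*}
(a,b)&\sim(a',b)&&\text{if $a,a'$ lie in one component of $I\setminus\{b\}$},\\
(a,b)&\sim(a,b')&&\text{if $b,b'$ lie in one component of $I\setminus\{a\}$}.
\end{align*}
Its equivalence classes are the \emph{classes} of $I$.

(4) An outer relation $r$ \emph{meets} a class $T$ if $(a_r,b)\in T$ for some sink $b\not\le|r|$. An outer corelation $s$ \emph{meets} $T$ if $(a,b_s)\in T$ for some source $a\not\ge|s|$.

The graph $\Sigma(I)$ has as vertices the classes, the outer relations and the outer corelations. Each outer relation is joined to each outer corelation, and each outer relation or corelation is joined to the classes that it meets. We write $\pi_0\Sigma(I)$ for its set of components.
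\end{ntn}

\subsection{Purposes}

For an interval $I=[s,t]$ in the interior of a finite chain, one has the classical formula \cite[Chapter VII]{EH}
\begin{equation}\label{eq:classical}
d_M(V_I)=\rank M_{t,s}+\rank M_{t+1,s-1}-\rank M_{t+1,s}-\rank M_{t,s-1}.
\end{equation}
Over a general finite-dimensional algebra, multiplicities can be recovered from dimensions of Hom-spaces once the relevant almost split sequence is known \cite{DM,ANY}. This was applied to intervals of two-dimensional grids in \cite{ABENY}. Building on \cite{AGL}, Asashiba and Liu \cite[Main result A]{AL} obtained, for every interval of every finite poset, a closed formula
\begin{equation}\label{eq:AL}
d_M(V_I)=\rank M\Bigl(\bmat{\alpha_1&0\\ \alpha_3&\alpha_2}\Bigr)-\rank M(\alpha_1)-\rank M(\alpha_2)
\end{equation}
with explicit $\bP$-matrices $\alpha_1,\alpha_2,\alpha_3$. They were motivated by the question of which part of the structure of $M$ is responsible for $d_M(V_I)$.

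Formula \eqref{eq:AL} exhibits data that suffice, but it is redundant in two ways. First, $\alpha_1$ has a row for every minimal upper bound of every pair of sources, and dually for $\alpha_2$. These rows and columns may greatly outnumber the necessary ones. Second, the large matrix may split into smaller ones even when $\alpha_1$ and $\alpha_2$ are minimal. For chains this splitting is observed in \cite{AL}, and it turns the three terms of \eqref{eq:AL} into the four of \eqref{eq:classical}.

For $I=\bP$, the multiplicity is the rank of the map from the limit of $M$ to its colimit \cite{Kin,CL}. In that setting a version of the first redundancy has been removed. Br\"ustle, Desrochers and Leblanc \cite{BDL1,BDL2} found the least full subposet that computes limits and related it to minimal presentations. Dey and Lesnick \cite{DL} described the minimal initial functors, which they call initial scaffolds. The inner relations of Notation~\ref{ntn:main} are a matrix form of their construction. These works minimize an indexing category. They do not compare arbitrary rank formulas, and they do not address the splitting.

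Our purpose is to remove both redundancies for all intervals, and to prove that nothing further can be removed.

\subsection{Our contributions}

(1) To each component $\sigma$ of $\Sigma(I)$ we attach an explicit $\bP$-matrix $h_\sigma$ with entries $0,\pm1$, which does not depend on $\kk$ (Definition~\ref{dfn:blocks}).

\begin{mainA}[Theorem~\ref{thm:reduced}]
For every interval $I$ and every module $M$,
\begin{equation}\label{eq:reduced}
d_M(V_I)=\sum_{\sigma\in\pi_0\Sigma(I)}\rank M(h_\sigma)-\rank M(g_1)-\rank M(g_2).
\end{equation}
All of these $\bP$-matrices are indecomposable. The nonempty $h_\sigma$ are pairwise non-isomorphic, and none of them is isomorphic to $g_1$ or $g_2$. If $I$ has at least two sources and at least two sinks, at most three of the $h_\sigma$ are nonempty.
\end{mainA}

We call \eqref{eq:reduced} the \emph{reduced formula}, and its nonempty matrices the \emph{essential matrices} of $I$. For chains it is \eqref{eq:classical}.

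(2) The reduced formula is optimal, even in comparison with nonlinear formulas that use infinitely many ranks. We say that a family $\mathcal F$ of $\bP$-matrices \emph{determines the multiplicity of $V_I$} if $d_M(V_I)=d_N(V_I)$ whenever $\rank M(\alpha)=\rank N(\alpha)$ for all $\alpha\in\mathcal F$.

\begin{mainB}[Theorem~\ref{thm:optimal}]
If $\mathcal F$ determines the multiplicity of $V_I$, then each essential matrix of $I$ is a direct summand of a member of $\mathcal F$. Any expression of $d_M(V_I)$ as a finite rational linear combination of ranks of $\bP$-matrices becomes \eqref{eq:reduced} after decomposing its matrices and collecting terms.
\end{mainB}

This applies in particular to \eqref{eq:AL}. The lower bound rests on the known duality between Hom-dimensions and almost split sequences \cite{Aus,BP}. That duality shows abstractly that an optimal formula exists; the work lies in finding it, which is Main result A. Optimality here concerns the matrices up to isomorphism, and hence their numbers of rows and columns in each grade. We make no claim about sparsity or running time.

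(3) The same matrices describe almost split sequences. For posets of type $\mathbb A$, such a description is contained in the work of Butler and Ringel \cite{BR}. For general posets, \cite{AL} gives a presentation of the middle term up to a projective summand, but not its decomposition.

\begin{mainC}[Corollary~\ref{cor:AR}]
Suppose that $V_I$ is not injective. The indecomposable summands of the middle term of the almost split sequence starting at $V_I$ are the nonzero modules presented by the matrices $h_\sigma$. They are pairwise non-isomorphic.
\end{mainC}

(4) Lastly, we remove the finiteness assumption on $\bP$.

\begin{mainD}[Theorem~\ref{thm:infinite}]
Let $I$ be an interval of an arbitrary poset. Then $d_M(V_I)$ is the minimum of the values of the reduced formulas on finite subposets. A finite family of matrices determines the multiplicity of $V_I$ if and only if $V_I$ and $DV_I$ are finitely presented. In that case a single reduced formula holds for all $M$, and it is optimal among finite families.
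\end{mainD}

\subsection{Organization}

Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:formula} constructs the reduced formula and proves Main results A and C. Section~\ref{sec:optimal} proves optimality, and Section~\ref{sec:infinite} treats infinite posets. Section~\ref{sec:examples} contains examples, which can be read directly after Definition~\ref{dfn:blocks}.

\section{Preliminaries}\label{sec:prelim}

\begin{dfn}
A \emph{morphism} $\alpha\to\beta$ of $\bP$-matrices is a pair $(X,Y)$ of $\bP$-matrices, with matching graded index sets, such that $X\alpha=\beta Y$. Direct sums are block diagonal sums. An \emph{atom} is a nonempty indecomposable $\bP$-matrix.
\end{dfn}

The number $\rank M(\alpha)$ depends only on the isomorphism classes of $M$ and $\alpha$, and it is additive in both. The following operations preserve the isomorphism class of $\alpha$: a change of basis among the rows, or among the columns, of one grade; adding a multiple of a row to a row of larger grade; adding a multiple of a column to a column of smaller grade.

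Let $P_x$ be the indecomposable projective module generated at $x$. By the Yoneda lemma, a $\bP$-matrix $\alpha$ is the same as a morphism $\bigoplus_jP_{|j|}\to\bigoplus_iP_{|i|}$. Its cokernel $\sC(\alpha)$ is the module \emph{presented} by $\alpha$. Concretely, $\sC(\alpha)(x)$ is the space of row vectors supported on the columns of grade $\le x$, modulo the rows of grade $\le x$. We have
\begin{equation}\label{eq:hom}
\Hom(\sC(\alpha),M)=\Ker M(\alpha).
\end{equation}

Every morphism between finitely generated projectives is the direct sum of a minimal presentation, an isomorphism, and a morphism with zero target. Hence $\bP$-matrices satisfy the Krull--Schmidt theorem, and the indecomposables are the following:
\begin{itemize}
\item the empty matrices of sizes $0\times1$ and $1\times0$;
\item the matrices $1_x:=[1]$ whose row and column both have grade $x$;
\item the minimal presentation matrices of the non-projective indecomposable modules.
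\end{itemize}

We use the following facts from \cite[Chapter V]{ARS}. Each non-projective indecomposable $L$ is the end term of an almost split sequence $0\to\tau L\to E\to L\to0$. A morphism to $L$ lifts to $E$ if and only if it is not a split epimorphism. Neither $L$ nor $\tau L$ is a summand of $E$, because an irreducible morphism is a proper monomorphism or a proper epimorphism. Finally, a short exact sequence is almost split if its first map is left almost split and its last term is indecomposable.

The next lemma is folklore, and it holds over any poset.

\begin{lem}\label{lem:pairing}
The multiplicity $d_M(V_I)$ is the rank of the composition pairing
\[
\Hom(M,V_I)\times\Hom(V_I,M)\longrightarrow\End(V_I)=\kk .
\]
A morphism $V_I\to M$ is in the kernel of this pairing if and only if it is not a split monomorphism.
\end{lem}

\begin{proof}
The second assertion holds because nonzero endomorphisms of $V_I$ are invertible. Write $M\cong V_I^d\oplus N$, where $N$ has no summand $V_I$. The pairing for $M$ is the direct sum of the pairing for $V_I^d$, which has rank $d$, and the pairing for $N$, which is zero.
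\end{proof}

\section{The reduced formula of interval multiplicities}\label{sec:formula}

In this section $I$ is a fixed interval, and Notation~\ref{ntn:main} is in force.

\subsection{Minimal presentations}

\begin{lem}\label{lem:pres}
The following statements and their duals hold.
\begin{enumerate}
\item Let $J$ be a down-set of $I$. Two sources in $J$ lie in the same component of $J$ if and only if they are joined by a path of inner relations with grades in $J$.
\item Let $x\notin I$. A component $U$ of $I_{<x}$ contains the end of an outer relation of grade $<x$ if and only if it is not closed. In every case, it contains the end of an outer relation of grade $\le x$.
\item The matrix $g_1$ is a minimal presentation matrix of $V_I$.
\end{enumerate}
In particular, $\tp{g_2}$ is a minimal presentation matrix of $DV_I$ over $\bP^{\mathrm{op}}$, and $g_1,g_2$ are indecomposable.
\end{lem}

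\begin{proof}
(1) The ``if'' part is clear. Comparable elements of $J$ lie above a common source. For the converse it is therefore enough to show, for each $x\in J$, that the sources below $x$ are joined by inner relations of grades $\le x$. We use induction on $x$. The induction hypothesis gives (1) for the down-set $I_{<x}$, and the relations of grade $x$ link its components.

(2) If $a_r\in U$ and $|r|<x$, then $a_r<|r|<x$ shows that $U$ is not closed. Conversely, suppose that $U$ is not closed, and choose $u\in U$ and $z\notin I$ with $u<z<x$ and $z$ minimal. The component of $u$ in $I_{<z}$ lies in $U$, and it is closed by the minimality of $z$. It therefore carries an outer relation of grade $z$. A closed $U$ carries one of grade $x$ by definition.

(3) Let $x\in I$. By convexity, no outer relation has grade $\le x$. By (1), the sum of coordinates identifies $\sC(g_1)(x)$ with $\kk$, compatibly with the structure maps. For $x\notin I$, parts (1) and (2) give $\sC(g_1)(x)=0$. Thus $\sC(g_1)\cong V_I$.

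No relation has a source as its grade, so the generators are minimal. Modulo the rows of grade $<x$, the span of the $e_a$ with $a<x$ has one basis vector for each component of $I_{<x}$ if $x\in I$, and one for each closed component if $x\notin I$. In both cases the rows of grade $x$ are linearly independent in this quotient. Hence the relations are minimal.
\end{proof}

Choose a source $a$ and a sink $b$ with $a\le b$, and put
\begin{equation}\label{eq:g}
g_3:=f_be_a,\qquad g:=\bmat{g_1&0\\g_3&g_2}.
\end{equation}
The rows of $g$ are indexed by $R\sqcup B$ and its columns by $A\sqcup S$. This matrix has the shape introduced in \cite{AL}, with minimal diagonal blocks. We give a direct proof of the corresponding versions of two results from that paper.

\begin{prp}\label{prp:three}
For every module $M$, the map $\Ker M(g_1)\to\Cok M(g_2)$ induced by $M(g_3)$ has rank $d_M(V_I)$, and
\begin{equation}\label{eq:three}
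d_M(V_I)=\rank M(g)-\rank M(g_1)-\rank M(g_2).
\end{equation}
If $V_I$ is not injective, there is an almost split sequence $0\to V_I\to\sC(g)\to\sC(g_2)\to0$. If $V_I$ is injective, then $g_2$ is empty and $\sC(g)\cong V_I/\soc V_I$.
\end{prp}

\begin{proof}
By \eqref{eq:hom} and Lemma~\ref{lem:pres}, the map $\varphi\mapsto(\varphi_x(1))_{x\in A}$ identifies $\Hom(V_I,M)$ with $\Ker M(g_1)$. Dually, $\psi\mapsto(\psi_y)_{y\in B}$ identifies $\Hom(M,V_I)$ with $D\Cok M(g_2)$. Since $\psi_bM_{b,a}\varphi_a(1)=\psi\varphi$, the induced map corresponds to the pairing of Lemma~\ref{lem:pairing}. The kernel of this map is the image of the projection $\Ker M(g)\to\Ker M(g_1)$, and that projection has kernel $\Ker M(g_2)$. Counting dimensions gives \eqref{eq:three}.

The shape of $g$ gives a morphism $\iota\colon V_I=\sC(g_1)\to\sC(g)$ with cokernel $\sC(g_2)=\Tr DV_I$. The projection above is $\Hom(\iota,M)$. Hence $\varphi$ factors through $\iota$ exactly when it is not a split monomorphism, so $\iota$ is left almost split. If $V_I$ is not injective, its injective hull factors through $\iota$, and $\Tr DV_I$ is indecomposable. The sequence is therefore exact and almost split. If $V_I$ is injective, then $I=\{x\mid x\le b\}$ and $S=\varnothing$, and the row $g_3$ kills the socle.
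\end{proof}

\begin{rmk}\label{rmk:size}
Each component of $I_{<x}$ used in Notation~\ref{ntn:main}(1) contains an element covered by $x$. Thus $\#R$ and $\#S$ are at most the number of covering pairs of $\bP$. For comparison, let $I=\bP$ consist of $n$ sources and $n$ sinks, with each source below each sink. Then $g$ is square of size $n^2$, whereas the large matrix of \eqref{eq:AL} is square of size $n\binom n2+n$.
\end{rmk}

\subsection{The classes of an interval}

\begin{lem}\label{lem:classes}
One of the following holds.
\begin{enumerate}
\item[(I)] There is only one class.
\item[(II)] $A=\{a\}$, the set $I\setminus\{a\}$ has at least two components, and the classes are the sets $\{a\}\times(B\cap U)$ for these components $U$; or the dual statement holds.
\item[(III)] There is a partition $A\cup B=K_1\sqcup\dots\sqcup K_m$ with $m\ge4$ into nonempty sets, contained alternately in $A$ and in $B$, such that $\#K_i=1$ for $1<i<m$. Writing $\ell(x)=i$ for $x\in K_i$, the classes are
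\[
T_+=\{(a,b)\mid\ell(a)<\ell(b)\},\qquad T_-=\{(a,b)\mid\ell(a)>\ell(b)\}.
\]
\end{enumerate}
\end{lem}

We call the sets $K_i$ \emph{levels}, and those with $1<i<m$ \emph{interior}. The first level may consist of sources or of sinks.

\begin{proof}
Suppose that there are at least two classes. Then $\#I>1$, so $A\cap B=\varnothing$. If $\#A=1$ or $\#B=1$, we obtain (II) from the definition. Assume that $\#A,\#B\ge2$.

In the comparability graph of $I$, choose a tree $\Theta$ that contains $A\cup B$ and has all its leaves in $A\cup B$. By duality we may assume that some leaf $a_0$ is a source. Take $a_0$ as the root, and write $u\sqsubset v$ if $u$ is a proper ancestor of $v$. Tree paths between sinks avoid $a_0$, so all pairs $(a_0,b)$ lie in one class $T_+$. Moving $a$ to the root shows that
\begin{equation}\label{eq:root}
b\not\sqsubset a\ \Longrightarrow\ (a,b)\in T_+ .
\end{equation}

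Call a source $a$ \emph{special} if $(a,b)\notin T_+$ for some sink $b$. Then $b\sqsubset a$. If $b'$ is a sink with $a\not\sqsubset b'$, the tree path from $b$ to $b'$ avoids $a$. So $(a,b')\sim(a,b)$, and $b'\sqsubset a$ by \eqref{eq:root}. Thus a special source $a$ is $\sqsubset$-comparable with every sink, and the pairs $(a,b')$ with $b'\sqsubset a$ lie in a single class different from $T_+$.

Fix a special source $a_*$. Let $b_*$ be the first sink on the path from the root to $a_*$, and let $\Theta'$ be the component of $\Theta\setminus\{b_*\}$ containing $a_*$. Every source $a\in\Theta'$ satisfies $(a,b_*)\sim(a_*,b_*)$, and so is special. Every sink other than $b_*$ is $\sqsubset$-comparable with $a_*$, and so lies in $\Theta'$; there is at least one such sink. Any special source has a sink as an ancestor, so it is a descendant of $b_*$. Being $\sqsubset$-comparable with a sink in $\Theta'$, it lies in $\Theta'$. It follows that the complement of $T_+$ is the single class
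\[
T_-=\{(a,b)\mid a\in\Theta',\ b\sqsubset a\}.
\]

Put $\ell(a):=1$ for the sources outside $\Theta'$. For any other $x\in A\cup B$, list the elements of $A\cup B$ on the tree path from $b_*$ to $x$, and let $\ell(x)-2$ be the number of changes between $A$ and $B$ in this list. The values of $\ell$ form a set $\{1,\dots,m\}$, and they are odd on $A$ and even on $B$. A source $a\in\Theta'$ is $\sqsubset$-comparable with every sink $b$, so $b\sqsubset a$ holds exactly when $\ell(b)<\ell(a)$. Hence $T_\pm$ have the stated form.

This form has the following consequence.
\begin{equation}\label{eq:cross}
\parbox{0.8\textwidth}{If an inner relation $r$ has ends $a,a'$, and $b$ is a sink with $\ell(a)<\ell(b)<\ell(a')$, then $|r|=b$.}
\end{equation}
Indeed, otherwise $(a,b)\sim(a',b)$. Now let $K_i\subseteq B$ be interior. The inner relations connect $A$, so one of them has its ends on different sides of level $i$. By \eqref{eq:cross}, $K_i$ is a singleton. The dual argument handles the interior levels in $A$. Finally, $\#A,\#B\ge2$ forces $m\ge4$.
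\end{proof}

\begin{ntn}\label{ntn:stair}
(1) In case (III), we order every list in Notation~\ref{ntn:main}(1),(2) by non-decreasing level. Write $K_i=\{c_i\}$ for $1<i<m$. By \eqref{eq:cross}, for each interior sink $c_i$ there is then exactly one inner relation $r_i$ whose ends lie on different sides of level $i$. Its grade is $c_i$, and its ends lie in $K_{i-1}$ and $K_{i+1}$. Dually, each interior source $c_i$ is the grade of an inner corelation $s_i$. Every other inner relation or corelation has both ends in $K_1$ or both in $K_m$.

Let $c_1\in K_1$ be the end of $r_2$ or $s_2$, whichever exists, and let $c_m\in K_m$ be the end of $r_{m-1}$ or $s_{m-1}$. Then $r_i$ has row $e_{c_{i-1}}-e_{c_{i+1}}$, and $s_i$ has column $f_{c_{i+1}}-f_{c_{i-1}}$. Consecutive elements of $c_1,\dots,c_m$ are comparable.

(2) We write each class in the form
\[
T=\bigcup_{1\le i\le j\le n}A_i\times B_j,
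\]
with representatives $a_i\in A_i$ and $b_i\in B_i$ such that $a_1\le b_1\ge a_2\le\dots\ge a_n\le b_n$, as follows.
\begin{itemize}
\item In case (I), $n=1$ and $a_1\le b_1$ are arbitrary.
\item In case (II), $n=1$. If $A=\{a\}$, then $b_1$ is the sink chosen in the corresponding component of $I_{>a}$. The dual case is treated dually.
\item In case (III), the sequence $A_1,B_1,\dots,A_n,B_n$ for $T_+$ consists of the levels from the first source level up to the last sink level. For $T_-$ it consists of the levels from the last source level down to the first sink level. The representatives are the $c_i$.
\end{itemize}
Put $A_T:=\bigcup A_i$ and $B_T:=\bigcup B_i$. Let $R_T$ be the set of inner relations with both ends in the same $A_i$, and $S_T$ the set of inner corelations with both ends in the same $B_i$.
\end{ntn}

\begin{lem}\label{lem:stair}
The relations in $R_T$ connect each $A_i$. If $\#A_i>1$, then $A_i\times B\subseteq T$. The dual statements hold for the $B_i$.
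\end{lem}

\begin{proof}
In cases (I) and (II), the first assertion is Lemma~\ref{lem:pres}(1) and the second is immediate. In case (III), $\#A_i>1$ forces $(T,A_i)$ to be $(T_+,K_1)$ or $(T_-,K_m)$, which gives the second assertion. The first follows because the inner relations connect $A$, and only one of them has exactly one end in that level.
\end{proof}

\subsection{Splitting the matrix}

\begin{dfn}\label{dfn:blocks}
For a class $T$, take copies $a^T$ of the sources $a\in A_T$ and $b^T$ of the sinks $b\in B_T$, with grades $a$ and $b$. Define a $\bP$-matrix with rows $R_T\sqcup\{b^T\}$ and columns $\{a^T\}\sqcup S_T$ by
\[
h[T]:=\bmat{g_1|_{R_T\times A_T}&0\\ \lambda_T&g_2|_{B_T\times S_T}},\qquad
\lambda_T:=\sum_{i=1}^nf_{b_i}e_{a_i}-\sum_{i=1}^{n-1}f_{b_i}e_{a_{i+1}} .
\]
Let $h$ be obtained from $\bigoplus_Th[T]$ by adding a row for each outer relation $r$ and a column for each outer corelation $s$. The new nonzero entries are
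\begin{align*}
h_{r,\,a_r^T}&=1&&\text{if $r$ meets $T$},\\
h_{b_s^T,\,s}&=1&&\text{if $s$ meets $T$},\\
h_{r,s}&=-1&&\text{unless both $r$ and $s$ meet the class of $(a_r,b_s)$}.
\end{align*}
In the last case $|s|\le b_s\le|r|$ or $|s|\le a_r\le|r|$, so $h$ is a $\bP$-matrix.

Each row and column of $h$ belongs to a vertex of $\Sigma(I)$. For $\sigma\in\pi_0\Sigma(I)$, let $h_\sigma$ be the submatrix on the rows and columns belonging to $\sigma$. Each new nonzero entry lies along an edge of $\Sigma(I)$, so $h=\bigoplus_\sigma h_\sigma$.
\end{dfn}

Every $h_\sigma$ has at least one row or column. It is empty exactly when $\sigma$ consists of a single outer relation or corelation.

\begin{prp}\label{prp:split}
For a suitable choice of $g_3$ in \eqref{eq:g}, we have $g\cong h$.
\end{prp}

\begin{proof}
Let $h'$ be defined like $h$, but with the following new entries: $1$ at $(r,a_r^T)$ whenever $a_r\in A_T$; $1$ at $(b_s^T,s)$ whenever $b_s\in B_T$; and $0$ elsewhere.

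\smallskip
\emph{Step 1: $h'\cong g$.} In case (I) we have $h'=g$. In the other cases, regard $h'$ as a linear map, and use the indices of its columns and rows as names for basis vectors. Every change of basis below takes place within single grades, and vectors not mentioned are kept.

In case (II) we may assume that $A=\{a\}$. Let $T_0,\dots,T_l$ be the classes, ordered like the list of sinks chosen at $a$. Replace the vectors $a^{T_i}$ by $a^{T_0}$ and the differences $a^{T_i}-a^{T_{i-1}}$. The entries in the outer rows cancel in these differences, which thus become the corelations of grade $a$. Every other inner corelation lies in exactly one $S_{T_i}$. The result is $g$, with $g_3$ given by $\lambda_{T_0}$.

In case (III), write $x^\pm$ for $x^{T_\pm}$, and read symbols that do not exist as zero. Elements of interior levels have two copies, and elements of $K_1\cup K_m$ have one. For a source $c_i$, the matrices $\lambda_{T_\pm}$ act by
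\[
c_i^+\mapsto c_{i+1}^+-c_{i-1}^+,\qquad c_i^-\mapsto c_{i-1}^--c_{i+1}^- ,
\]
whenever the copy on the left exists. Let $q\in\{1,2\}$ be the first source level. In the domain, use the vectors
\[
\bar a:=a^+\ \ (a\in K_q),\qquad \bar a:=a^-\ \ (a\in A\setminus K_q),\qquad s_i:=c_i^+-c_i^-\ \ (c_i\text{ an interior source}).
\]
In the codomain, use the vectors
\[
\bar b:=b^++b^-\ \ (b\in B),\qquad r_i:=-c_i^-\ \ (c_i\text{ an interior sink}).
\]
Then $h'$ sends $s_i$ to $\bar c_{i+1}-\bar c_{i-1}$, and an outer corelation $s$ to $\bar b_s$. The remaining inner relations and corelations occur exactly once, with the same entries as in $g$. The outer row $r$ has its only nonzero entry $1$ at $\bar a_r$. In the rows $r_j$ and $\bar b$, the only nonzero contributions of the source columns are
\[
\bar c_q\mapsto r_{q+1}+\bar c_{q+1},\qquad \bar c_i\mapsto r_{i+1}-r_{i-1}\quad(i>q).
\]
By Notation~\ref{ntn:stair}(1), this is $g$ with $g_3=f_{c_{q+1}}e_{c_q}$.

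\smallskip
\emph{Step 2: $h'\cong h$.} Suppose that an outer relation $r$ does not meet $T$, and that $a_r\in A_i\subseteq A_T$. The sinks $b$ with $(a_r,b)\in T$ are those in $B_i\cup\dots\cup B_n$, and all of them are $\le|r|$. In $h[T]$, the sum of the corresponding rows $b^T$ is the unit row at $a_i^T$. If $a_r\ne a_i$, then Lemma~\ref{lem:stair} shows that all of $I$ lies below $|r|$, and that adding a combination of the rows $R_T$ produces the unit row at $a_r^T$.

We may therefore subtract the same combination of rows of $h'$ from the row $r$. This clears the entry $(r,a_r^T)$ and subtracts $1$ from each entry $(r,s)$ with $(a_r,b_s)\in T$. It changes nothing else. Do this for all such $r$ and $T$.

Next, suppose that an outer corelation $s$ does not meet $T$, and that $b_s\in B_T$. Dually, subtract from the column $s$ the columns $a^T$ with $(a,b_s)\in T$, together with a combination of the columns $S_T$. This clears the entry $(b_s^T,s)$. It subtracts $1$ from the entry $(r,s)$ exactly when $(a_r,b_s)\in T$ and the entry $(r,a_r^T)$ is still present, that is, when $(a_r,b_s)\in T$ and $r$ meets $T$. After all these operations the matrix is $h$.
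\end{proof}

\subsection{Indecomposability of the blocks}

To see that no further splitting is possible, we bound the number of summands of $g$ from above. The idea is that an endomorphism of $g$ yields a function on $\Sigma(I)$ that is constant on components.

\begin{prp}\label{prp:bound}
The number of indecomposable summands of $g$, including empty ones, is at most $\kappa:=\#\pi_0\Sigma(I)$.
\end{prp}

\begin{proof}
Write an endomorphism $(X,Y)$ of $g$ in blocks, according to $R\sqcup B$ and $A\sqcup S$:
\[
X=\bmat{X_1&\xi\\X_3&X_2},\qquad Y=\bmat{Y_1&\eta\\Y_3&Y_2}.
\]
Put $\theta(X,Y):=(\xi,\eta)$. Then $\theta$ is linear, and $\Ker\theta$ is a unital subalgebra of $\End(g)$.

\smallskip
\emph{Step 1: the only idempotents in $\Ker\theta$ are $0$ and $1$.} Let $(X,Y)$ be such an idempotent. For $i=1,2$, the pair $(X_i,Y_i)$ is an idempotent endomorphism of the indecomposable matrix $g_i$, so it is $0$ or $1$. After passing to the complementary idempotent if necessary, we have $(X_2,Y_2)=0$. If $(X_1,Y_1)=1$, the lower left block of $Xg=gY$ gives $g_3=X_3g_1-g_2Y_3$. The map $\Ker M(g_1)\to\Cok M(g_2)$ would then vanish for every $M$, which contradicts Proposition~\ref{prp:three} for $M=V_I$. Hence $(X_1,Y_1)=0$. So $(X,Y)$ is nilpotent, and therefore zero.

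\smallskip
\emph{Step 2: $\dim\Ima\theta\le\kappa-1$.} Let $(X,Y)$ be any endomorphism. The upper right block of $Xg=gY$ reads
\begin{equation}\label{eq:cocycle}
\xi g_2=g_1\eta .
\end{equation}
A superscript $\circ$ will denote deletion of the outer relations and corelations, which are the indices with grades outside $I$. This is the effect of applying the functor $V_I$, so $X^\circ g^\circ=g^\circ Y^\circ$.

Let $\one$ denote a column of ones. By Lemma~\ref{lem:pres}(1), $\Ker g_1^\circ$ is spanned by $\one$, and the left kernel of $g_2^\circ$ is spanned by $\tp\one$. Since $\tp\one g_3\one=1$, we get $\Ker g^\circ=0\oplus\Ker g_2^\circ$. This space is stable under $Y^\circ$, so $\eta^\circ$ vanishes on $\Ker g_2^\circ$. Thus $\eta^\circ=\Phi_2g_2^\circ$ for some $A\times B$ matrix $\Phi_2$ over $\kk$, on which no condition on grades is imposed. The same argument with left kernels gives $\xi^\circ=g_1^\circ\Phi_1$.

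By \eqref{eq:cocycle}, $g_1^\circ(\Phi_1-\Phi_2)g_2^\circ=0$. Hence $\Phi_1-\Phi_2=\one v+w\,\tp\one$ for a row $v$ and a column $w$. The matrix $\Phi:=\Phi_1-\one v=\Phi_2+w\,\tp\one$ satisfies
\begin{equation}\label{eq:inner}
\xi^\circ=g_1^\circ\Phi,\qquad\eta^\circ=\Phi g_2^\circ .
\end{equation}
For an inner relation $r$ with ends $a,a'$, we thus have $\xi_{r,b}=\pm(\Phi_{a,b}-\Phi_{a',b})$. As $\xi$ is a $\bP$-matrix, this vanishes unless $b\le|r|$, which means $b=|r|$. Lemma~\ref{lem:pres}(1), applied to $I\setminus\{b\}$, and the dual argument show that $\Phi$ has a constant value $u_T$ on each class $T$.

For an outer relation $r$, equations \eqref{eq:cocycle} and \eqref{eq:inner} show that $(\xi_{r,b}-\Phi_{a_r,b})_{b\in B}$ lies in the left kernel of $g_2^\circ$. The dual statement holds for an outer corelation $s$. So there are scalars $u_r,u_s$ with
\begin{equation}\label{eq:outer}
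\xi_{r,b}=\Phi_{a_r,b}-u_r\quad(b\in B),\qquad \eta_{a,s}=\Phi_{a,b_s}-u_s\quad(a\in A).
\end{equation}
The $(r,s)$ entry of \eqref{eq:cocycle} is $\xi_{r,b_s}=\eta_{a_r,s}$, whence $u_r=u_s$. If $r$ meets $T$, choose $b\not\le|r|$ with $(a_r,b)\in T$. Then $\xi_{r,b}=0$, whence $u_r=u_T$. Dually, $u_s=u_T$ if $s$ meets $T$.

Thus $u$ is constant on the components of $\Sigma(I)$. Such functions form a space of dimension $\kappa$. Equations \eqref{eq:inner} and \eqref{eq:outer} express $(\xi,\eta)$ as the value at $u$ of a fixed linear map, and this map kills the constant functions. This proves Step 2.

\smallskip
\emph{Step 3.} Suppose that $g$ has $n$ indecomposable summands. Their projections span a subalgebra $\kk^n\subseteq\End(g)$. By Step 2, its intersection with $\Ker\theta$ has dimension at least $n-\kappa+1$. A unital subalgebra of $\kk^n$ is spanned by its idempotents, so by Step 1 this dimension is $1$. Hence $n\le\kappa$.
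\end{proof}

\begin{thm}\label{thm:reduced}
Formula \eqref{eq:reduced} holds for every module $M$. The matrices $g_1$, $g_2$ and $h_\sigma$ are indecomposable. The nonempty $h_\sigma$ are pairwise non-isomorphic, and none is isomorphic to $g_1$ or $g_2$. Their number exceeds the number of classes by at most one, and so it is at most three if $\#A,\#B\ge2$.
\end{thm}

\begin{proof}
Propositions~\ref{prp:three} and~\ref{prp:split} give the formula. The decomposition $g\cong\bigoplus_\sigma h_\sigma$ has $\kappa$ summands, none of which is the zero object. By Proposition~\ref{prp:bound}, each is indecomposable. The matrices $g_1,g_2$ were treated in Lemma~\ref{lem:pres}.

If $h_\sigma$ is nonempty and $\sigma$ contains no class, then $\sigma$ contains an outer relation and an outer corelation, and hence all of them. There is at most one such $\sigma$. Together with Lemma~\ref{lem:classes}, this gives the bounds. This block is also the only nonempty one without a grade in $I$.

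It remains to distinguish blocks that contain classes. In case (II) with $A=\{a\}$, there are no inner relations, and each sink is the grade of a row of only one block. In case (III) with $K_1\subseteq A$, we have $S_{T_-}=\varnothing$ and $c_1\notin A_{T_-}$, so only the block containing $T_+$ has a column of grade $c_1$. The other possibilities are dual.

Finally, we apply Proposition~\ref{prp:three}. If $V_I$ is not injective, neither $\sC(g_1)$ nor $\sC(g_2)$ is a summand of the middle term $\sC(g)$. If $V_I$ is injective, then $g_2$ is empty and $\sC(g)$ has smaller dimension than $\sC(g_1)$. So no nonempty $h_\sigma$ is isomorphic to $g_1$ or $g_2$.
\end{proof}

\begin{cor}\label{cor:AR}
Suppose that $V_I$ is not injective. The almost split sequence starting at $V_I$ has middle term $\bigoplus_\sigma\sC(h_\sigma)$. The module $\sC(h_\sigma)$ is
\begin{itemize}
\item zero, if $\sigma$ is a single outer relation, or if $\#I=1$ and $\sigma$ consists of the unique class;
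\item the projective $P_{|s|}$, if $\sigma$ is a single outer corelation $s$;
\item indecomposable and non-projective in all other cases.
\end{itemize}
The nonzero ones are pairwise non-isomorphic.
\end{cor}

\begin{proof}
If $\#I>1$, no nonzero entry of $g$ has equal row and column grades, so $g$ has no summand $1_x$. If $I=\{x\}$, the unique class is an isolated vertex with block $1_x$, and this is the only block of that form. The three cases now follow from Theorem~\ref{thm:reduced} and the list of indecomposable $\bP$-matrices. The non-projective summands are distinct by the same theorem.

An isolated outer corelation $s$ meets no class, so $|s|$ lies below every source. Then $I_{>|s|}=I$ is connected, and $s$ is the only corelation of its grade. Hence the projective summands are distinct as well.
\end{proof}

\section{Optimality}\label{sec:optimal}

For an atom $\gamma$, let $\mu_\gamma(\alpha)$ be its multiplicity as a summand of $\alpha$. The next lemma restates, for ranks, the duality between Hom-dimensions and almost split sequences \cite{Aus,BP}.

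\begin{lem}\label{lem:test}
For each atom $\gamma$ there are modules $N^+,N^-$ and an integer $\varepsilon>0$ such that
\[
\rank N^+(\alpha)-\rank N^-(\alpha)=\varepsilon\,\mu_\gamma(\alpha)
\]
for every $\bP$-matrix $\alpha$.
\end{lem}

\begin{proof}
By additivity, we may assume that $\alpha$ is an atom. If $\gamma=1_x$, take $N^+=V_{\{x\}}$ and $N^-=0$. This works because a minimal presentation matrix has no nonzero entry with equal row and column grades.

Otherwise, let $0\to\tau L\to E\to L\to0$ be the almost split sequence ending at $L=\sC(\gamma)$. Take $N^+=E$ and $N^-=\tau L\oplus L$, which have the same dimension vector. By \eqref{eq:hom}, the difference of the ranks is the dimension of the cokernel of
\[
\Hom(\sC(\alpha),E)\longrightarrow\Hom(\sC(\alpha),L).
\]
This cokernel is nonzero exactly when $\sC(\alpha)\cong L$, that is, when $\alpha\cong\gamma$.
\end{proof}

\begin{thm}\label{thm:optimal}
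Let $I$ be an interval. For an atom $\gamma$, put $\nu_\gamma:=\mu_\gamma(h)-\mu_\gamma(g_1\oplus g_2)$.
\begin{enumerate}
\item If a family $\mathcal F$, finite or infinite, determines the multiplicity of $V_I$, then each essential matrix of $I$ is a direct summand of a member of $\mathcal F$.
\item A finite rational combination $\sum_it_i\rank M(\alpha_i)$ equals $d_M(V_I)$ for all $M$ if and only if $\sum_it_i\mu_\gamma(\alpha_i)=\nu_\gamma$ for all atoms $\gamma$.
\item We have $d_M(V_I)=\rank M(\alpha)-\rank M(\beta)$ for all $M$ if and only if there is a $\bP$-matrix $\delta$ such that, up to empty summands,
\[
\alpha\cong\delta\oplus\bigoplus_\sigma h_\sigma,\qquad\beta\cong\delta\oplus g_1\oplus g_2 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:reduced}, the matrices $h$ and $g_1\oplus g_2$ have no atom in common. So $\nu_\gamma\neq0$ exactly for the essential matrices $\gamma$. For the modules of Lemma~\ref{lem:test}, formula \eqref{eq:reduced} gives
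\begin{equation}\label{eq:test}
d_{N^+}(V_I)-d_{N^-}(V_I)=\varepsilon\nu_\gamma .
\end{equation}
If an essential $\gamma$ were a summand of no member of $\mathcal F$, then $N^+$ and $N^-$ would have the same ranks on $\mathcal F$ but different multiplicities. This proves (1).

For (2), necessity follows by evaluating at $N^\pm$ and comparing with \eqref{eq:test}, and sufficiency follows from \eqref{eq:reduced}. Statement (3) follows from (2), again because $h$ and $g_1\oplus g_2$ have no atom in common.
\end{proof}

In particular, the essential matrices do not depend on our choices, up to isomorphism. Part (3) applies to every multiplicity matrix in the sense of \cite{AL}. It shows that in each grade, such a matrix has at least as many rows and columns as the nonempty $h_\sigma$ together.

We can also say exactly when a formula like \eqref{eq:classical}, in ranks of single structure maps, exists.

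\begin{cor}\label{cor:rank}
The ranks of the maps $M_{y,x}$, $x\le y$, determine $d_M(V_I)$ if and only if $I=[a,b]$ is a segment and both of the following hold:
\begin{enumerate}
\item $\{x\notin I\mid x>a\}$ is empty or has a least element, and this element lies above $b$;
\item $\{x\notin I\mid x<b\}$ is empty or has a greatest element, and this element lies below $a$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:reduced} and Theorem~\ref{thm:optimal}(1), these ranks determine the multiplicity exactly when all essential matrices have size $1\times1$. For $g_1$ and $g_2$, this means that $A=\{a\}$, $B=\{b\}$ and $\#R,\#S\le1$. When $A=\{a\}$, the relations correspond to the minimal elements of the set in (1), and dually. The block containing the unique class then has size $1\times1$ exactly when no outer relation or corelation meets that class. In that case the remaining block, if nonempty, also has size $1\times1$.
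\end{proof}

\section{Interval multiplicities over arbitrary posets}\label{sec:infinite}

In this section $\bP$ is any poset, and modules are still pointwise finite-dimensional. Such modules decompose into indecomposables with local endomorphism rings \cite{BC}, so $d_M(V_I)$ is defined. The finitely presented modules are the modules $\sC(\alpha)$, and \eqref{eq:hom} remains valid.

Fix an interval $I$. Let $\mathcal Z$ be the set of finite full subposets $Z$ such that $I\cap Z$ is nonempty and connected, and hence an interval of $Z$. Every finite subset of $\bP$ lies in a member of $\mathcal Z$. Put $d_Z(M):=d_{M|_Z}(V_{I\cap Z})$. This number is given by the reduced formula over $Z$.

\begin{thm}\label{thm:infinite}
\leavevmode
\begin{enumerate}
\item For every module $M$, we have $d_M(V_I)=\min_{Z\in\mathcal Z}d_Z(M)$.
\item Some finite family of $\bP$-matrices determines the multiplicity of $V_I$ if and only if $V_I$ and $DV_I$ are finitely presented.
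\item In that case, let $Z_0\in\mathcal Z$ contain the grades of presentation matrices of $V_I$ and $DV_I$. Then $d_M(V_I)=d_{Z_0}(M)$ for all $M$. Moreover, Theorem~\ref{thm:optimal} holds over $\bP$ for finite families $\mathcal F$, with the matrices attached to $I\cap Z_0\subseteq Z_0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Restricting a decomposition gives $d_M(V_I)\le d_Z(M)$. The finite-dimensional spaces $H_Z:=\Hom(V_I|_Z,M|_Z)$ form an inverse system over the directed set $\mathcal Z$, with limit $H:=\Hom(V_I,M)$. Thus $H=D(\varinjlim DH_Z)$.

Fix $x\in I$. The kernel of $DH_{\{x\}}\to\varinjlim DH_Z$ is finite-dimensional, so it equals the kernel of $DH_{\{x\}}\to DH_Z$ for all large $Z$. Hence $H$ and $H_Z$ have the same image in $H_{\{x\}}$ for all large $Z$. The same holds for morphisms from $M$ to $V_I$. The pairing of Lemma~\ref{lem:pairing} can be evaluated at $x$, so it has the same rank over $\bP$ as over any large $Z$.

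(2) Suppose that $V_I$ and $DV_I$ are finitely presented, and let $Z\in\mathcal Z$ contain $Z_0$. The same matrices present their restrictions to $Z$. By \eqref{eq:hom} and its dual, restriction to $Z$ is bijective on both Hom-spaces of Lemma~\ref{lem:pairing}. Therefore
\begin{equation}\label{eq:stable}
d_M(V_I)=d_Z(M)\quad\text{for all $M$ and all $Z\in\mathcal Z$ with $Z\supseteq Z_0$}.
\end{equation}
So a finite family determines the multiplicity.

Conversely, let $\mathcal F$ be such a family, and let $Z\in\mathcal Z$ contain its grades. Take a presentation matrix of $V_{I\cap Z}$ over $Z$, and let $M$ be the module that it presents over $\bP$. Then $M|_Z\cong V_I|_Z$, so $d_M(V_I)=1$. As a summand of $M$, the module $V_I$ is finitely presented. The transposed family gives the same conclusion for $DV_I$.

(3) The first assertion is part of \eqref{eq:stable}. Given finitely many matrices, choose $Z\supseteq Z_0$ in $\mathcal Z$ containing their grades. Every module over $Z$ is the restriction of a module over $\bP$, namely one with the same presentation matrix. By \eqref{eq:stable}, a family or a formula in these matrices therefore works for $I\subseteq\bP$ exactly when it works for $I\cap Z\subseteq Z$. This applies also to the reduced formula over $Z_0$.

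Morphisms of matrices depend only on the order among their grades, so indecomposability and isomorphism are unaffected by enlarging the poset. By Theorem~\ref{thm:optimal}(2), the reduced formulas over $Z_0$ and over $Z$ thus have the same atoms with the same coefficients. It remains to apply Theorem~\ref{thm:optimal} over $Z$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The case of grids}

\begin{exm}
Let $I=[s,t]$ lie in the interior of a finite chain. The unique class is an isolated vertex of $\Sigma(I)$, and it contributes $\rank M_{t,s}$. The outer relation at $t+1$ and the outer corelation at $s-1$ form the other component, which contributes $\rank M_{t+1,s-1}$. We recover \eqref{eq:classical}.
\end{exm}

\begin{exm}
Let $\bP$ be a product of at least two finite chains. Suppose that $\#I>1$, and that no coordinate of an element of $I$ is minimal or maximal in its chain. We claim that $\Sigma(I)$ is connected. Outer relations and outer corelations both exist, so it is enough to show that each class $T$ is met by an outer relation.

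Take $(a,b)\in T$. Raising the first or the second coordinate of $a$ to its maximum gives two points outside $I$ whose meet is $a$. Since $b\not\le a$, one of them, say $z$, is not above $b$. By Lemma~\ref{lem:pres}(2), the component of $a$ in $I_{<z}$ contains the end of an outer relation $r$ with $|r|\le z$. This component avoids $b$, so $(a_r,b)\in T$ and $r$ meets $T$.

Thus $g$ is indecomposable, and the reduced formula has three terms. For two chains, \cite[Main result B]{AL} uses minimal presentations, so that formula is optimal for these intervals.
\end{exm}

\begin{exm}
At the boundary of a grid, that formula can split. Let $\bP$ be the $4\times2$ grid with lower row $1,2,3,4$ and upper row $1',2',3',4'$, and let $I=\bP\setminus\{1,4'\}$. This interval is treated in \cite{AL} with a $4\times4$ block matrix. There is one class, and it is met neither by the outer relation at $4'$ nor by the outer corelation at $1$. Hence
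\begin{align*}
d_M(V_I)={}&\rank\bmat{M_{2',2}&-M_{2',1'}&0\\M_{4,2}&0&M_{4,3}\\0&0&-M_{3',3}}+\rank M_{4',1}\\
&-\rank\bmat{M_{2',2}&-M_{2',1'}\\M_{4',2}&0}-\rank\bmat{M_{4,1}&M_{4,3}\\0&-M_{3',3}}.
\end{align*}
\end{exm}

\subsection{The case of several classes}

\begin{exm}
Let $\bP$ be a bipath poset, that is, two chains with their minima identified to $o$ and their maxima identified. Let $t<u$ and $t'<u'$ be covering pairs in the interiors of the two chains, and put $I=[o,t]\cup[o,t']$. This is case (II). The outer relation at $u$ meets only the class $\{(o,t')\}$, and the one at $u'$ meets only $\{(o,t)\}$. There are no outer corelations. Therefore
\[
d_M(V_I)=\rank\bmat{M_{t,o}\\M_{u',o}}+\rank\bmat{M_{u,o}\\M_{t',o}}-\rank\bmat{M_{u,o}\\M_{u',o}}-\rank\bmat{M_{t,o}\\M_{t',o}}.
\]
\end{exm}

\begin{exm}
Let $I$ be the zigzag $a_1<b_1>a_2<b_2$, and let $\bP$ be obtained by adding a least element $z$ and a greatest element $t$. This is case (III), with $T_-=\{(a_2,b_1)\}$. Both classes are isolated vertices, and
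\begin{align*}
d_M(V_I)={}&\rank\bmat{M_{b_1,a_1}&-M_{b_1,a_2}\\0&M_{b_2,a_2}}+\rank M_{b_1,a_2}+\rank M_{t,z}\\
&-\rank\bmat{M_{b_1,a_1}&-M_{b_1,a_2}\\M_{t,a_1}&0}-\rank\bmat{-M_{b_1,a_2}&M_{b_1,z}\\M_{b_2,a_2}&0}.
\end{align*}
So the bound three in Theorem~\ref{thm:reduced} is attained.

The hypothesis $\#A,\#B\ge2$ is needed for that bound. If $I$ consists instead of one source below $n$ incomparable sinks, with $z$ and $t$ added as before, then $n+1$ of the matrices $h_\sigma$ are nonempty.
\end{exm}

\begin{thebibliography}{99}

\bibitem{ABENY}
H.~Asashiba, M.~Buchet, E.~G.~Escolar, K.~Nakashima and M.~Yoshiwaki,
\emph{On interval decomposability of 2D persistence modules},
Comput. Geom. \textbf{105--106} (2022), 101879.

\bibitem{AGL}
H.~Asashiba, E.~Gauthier and E.~Liu,
\emph{Interval replacements of persistence modules}, arXiv:2403.08308.

\bibitem{AL}
H.~Asashiba and E.~Liu,
\emph{Interval multiplicities of persistence modules}, arXiv:2411.11594.

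\bibitem{ANY}
H.~Asashiba, K.~Nakashima and M.~Yoshiwaki,
\emph{Decomposition theory of modules: the case of Kronecker algebra},
Japan J. Indust. Appl. Math. \textbf{34} (2017), 489--507.

\bibitem{Aus}
M.~Auslander,
\emph{Representation theory of finite-dimensional algebras},
Contemp. Math. \textbf{13} (1982), 27--39.

\bibitem{ARS}
M.~Auslander, I.~Reiten and S.~O.~Smal\o,
\emph{Representation Theory of Artin Algebras},
Cambridge University Press, 1995.

\bibitem{BP}
D.~J.~Benson and R.~A.~Parker,
\emph{The Green ring of a finite group},
J. Algebra \textbf{87} (1984), 290--331.

\bibitem{BC}
M.~B.~Botnan and W.~Crawley-Boevey,
\emph{Decomposition of persistence modules},
Proc. Amer. Math. Soc. \textbf{148} (2020), 4581--4596.

\bibitem{BDL1}
T.~Br\"ustle, J.~Desrochers and S.~Leblanc,
\emph{Generalized rank via minimal subposet}, arXiv:2510.10837.

\bibitem{BDL2}
T.~Br\"ustle, J.~Desrochers and S.~Leblanc,
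\emph{Initial subcategories via free presentations of the constant functor}, arXiv:2610.41068.

\bibitem{BR}
M.~C.~R.~Butler and C.~M.~Ringel,
\emph{Auslander--Reiten sequences with few middle terms and applications to string algebras},
Comm. Algebra \textbf{15} (1987), 145--179.

\bibitem{CZ}
G.~Carlsson and A.~Zomorodian,
\emph{The theory of multidimensional persistence},
Discrete Comput. Geom. \textbf{42} (2009), 71--93.

\bibitem{CL}
E.~W.~Chambers and D.~Letscher,
\emph{Persistent homology over directed acyclic graphs},
in: Research in Computational Topology, Springer, 2018, 11--32.

\bibitem{DL}
T.~K.~Dey and M.~Lesnick,
\emph{Limit computation over posets via minimal initial functors}, arXiv:2601.00209.

\bibitem{DM}
P.~Dowbor and A.~Mr\'oz,
\emph{The multiplicity problem for indecomposable decompositions of modules over a finite-dimensional algebra. Algorithms and a computer algebra approach},
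Colloq. Math. \textbf{107} (2007), 221--261.

\bibitem{EH}
H.~Edelsbrunner and J.~Harer,
\emph{Computational Topology: An Introduction},
American Mathematical Society, 2010.

\bibitem{Kin}
R.~Kinser,
\emph{The rank of a quiver representation},
J. Algebra \textbf{320} (2008), 2363--2387.

\end{thebibliography}

\end{document}
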